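# A short proof of the Lifshitz–Slyozov boundary condition for the stochastic Becker–Döring model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deschamps, Hingant and Yvinec proved that the rescaled stochastic Becker–Döring process converges along subsequences to a solution of the Lifshitz–Slyozov equation, with boundary flux $\alpha u^2$ when the characteristics are incoming. Their proof uses stochastic averaging for an infinite-dimensional fast process. We prove the full theorem from the martingale identity for linear observables alone. The boundary condition follows by counting the clusters above a fixed size and using $\sum k^{-r}=\infty$ for $r<1$. The argument also covers the critical monomer concentration.

## 1. The theorem

### The model

Let $\mathbb R_+=[0,\infty)$ and $\langle\nu,\varphi\rangle=\int_{\mathbb R_+}\varphi\,d\nu$. Let $\mathcal X$ be the space of finite nonnegative measures on $\mathbb R_+$ with finite first moment. Convergence $\nu_n\to\nu$ in $\mathcal X$ means that $(1+x)\nu_n\to(1+x)\nu$ weakly. The space $D(\mathbb R_+,\mathcal X)$ of càdlàg paths has the Skorokhod topology.

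Let $C_i(t)$ be the number of clusters of size $i\ge1$. For $0<\varepsilon\le1$ put
$$
u^\varepsilon=\varepsilon^2C_1,\qquad p_i^\varepsilon=\varepsilon C_i\quad(i\ge2),\qquad \mu_t^\varepsilon=\sum_{i\ge2}p_i^\varepsilon(t)\,\delta_{i\varepsilon}.
$$
The process is the Markov chain with the following reactions.

| Reaction | Rate |
|---|---|
| $(1)+(1)\to(2)$ (nucleation) | $\varepsilon^{-1}\alpha^\varepsilon u^\varepsilon(u^\varepsilon-\varepsilon^2)$ |
| $(2)\to(1)+(1)$ | $\varepsilon^{-1}\beta^\varepsilon p_2^\varepsilon$ |
| $(1)+(i)\to(i+1)$, $i\ge2$ | $\varepsilon^{-2}a^\varepsilon(i\varepsilon)\,u^\varepsilon p_i^\varepsilon$ |
| $(i+1)\to(1)+(i)$, $i\ge2$ | $\varepsilon^{-2}b^\varepsilon((i+1)\varepsilon)\,p_{i+1}^\varepsilon$ |

This is the process of [1, Definition 1], with the scaling of [1, §3.2]. It conserves the mass $u^\varepsilon(t)+\langle\mu_t^\varepsilon,x\rangle$.

Let $\ell_1^+$ be the set of nonnegative summable sequences $q=(q_i)_{i\ge2}$, with the vague topology $\sigma(\ell_1,c_0)$. We index by size, so our $q_2$ is the $q_0$ of [1]. The occupation measure is
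$$
\Gamma^\varepsilon(ds,dq)=ds\,\delta_{p^\varepsilon(s)}(dq).
$$
It belongs to the space $\mathcal Y$ of measures on $\mathbb R_+\times\ell_1^+$ that have Lebesgue time marginal and integrate $\|q\|_1$ over bounded time intervals. As in [1, Appendix A], convergence in $\mathcal Y$ means that, for almost every $t$, the restrictions to $\{s\le t\}$ of $\Gamma$ and of each $q_i\Gamma$ converge weakly.

### Hypotheses and statement

**(A)** All coefficients are nonnegative. We have $\alpha^\varepsilon\to\alpha$ and $\beta^\varepsilon\to\beta$. The functions $a^\varepsilon,b^\varepsilon$ converge locally uniformly on $\mathbb R_+$ to continuous functions $a,b$, and are bounded by $K(1+x)$. The initial state $(u^\varepsilon(0),\mu_0^\varepsilon)$ converges in law, hence in probability, to a deterministic $(u_{\rm in},\mu_{\rm in})\in\mathbb R_+\times\mathcal X$.

**(B)** As $x\to0$, $a(x)\sim\bar a x^{r_a}$ and $b(x)\sim\bar b x^{r_b}$, where $\bar a,\bar b>0$, $r_a,r_b\ge0$ and $r:=\min(r_a,r_b)<1$. For each fixed $i$,
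$$
a^\varepsilon(i\varepsilon)=a(i\varepsilon)+o(\varepsilon^{r_a})\quad(i\ge2),\qquad b^\varepsilon(i\varepsilon)=b(i\varepsilon)+o(\varepsilon^{r_b})\quad(i\ge3).
$$

No uniformity in $i$ is assumed. Put $m=u_{\rm in}+\langle\mu_{\rm in},x\rangle$. Under (B), put $\rho=\lim_{x\to0}b(x)/a(x)\in[0,\infty]$.

**Theorem.** *Assume* (A). *Every sequence $\varepsilon\to0$ has a subsequence along which $(\mu^\varepsilon,\Gamma^\varepsilon)$ converges in law in $D(\mathbb R_+,\mathcal X)\times\mathcal Y$ to a pair $(\mu,\Gamma)$. With $u(t)=m-\langle\mu_t,x\rangle$, the following hold almost surely.*

**(i)** *The path $\mu$ is continuous and $u\ge0$. For all $t\ge0$ and $\varphi\in C_b^1(\mathbb R_+)$,*
$$
\begin{aligned}
\langle\mu_t,\varphi\rangle={}&\langle\mu_{\rm in},\varphi\rangle+\int_0^t\Big[\langle\mu_s,(a\,u(s)-b)\varphi'\rangle+\alpha u(s)^2\varphi(0)\Big]ds\\
&+\big(b(0)\varphi'(0)-\beta\varphi(0)\big)\int_{\{s\le t\}}q_2\,d\Gamma .
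\end{aligned}\tag{1}
$$

**(ii)** *If* (B) *also holds, then $\Gamma=ds\otimes\delta_{\mathbf 0}$ on $I\times\ell_1^+$, where*
$$
I=\{s:\ u(s)\ge\rho\ \text{ and }\ u(s)>0\}.
$$
*Consequently, whenever $[t_0,t]\subset I$ and $\varphi\in C_b^1(\mathbb R_+)$,*
$$
\langle\mu_t,\varphi\rangle=\langle\mu_{t_0},\varphi\rangle+\int_{t_0}^t\Big[\langle\mu_s,(a\,u(s)-b)\varphi'\rangle+\alpha u(s)^2\varphi(0)\Big]ds. \tag{2}
$$

Equation (2) is the weak form of $\partial_tf+\partial_x((au-b)f)=0$ with the boundary condition $\lim_{x\to0}(au-b)f=\alpha u^2$.

### Previous results

For the deterministic Becker–Döring equations, the Lifshitz–Slyozov limit away from $x=0$ is due to Collet, Goudon, Poupaud and Vasseur [3] and to Laurençot and Mischler [4]. See [5] for a survey.

The stochastic limit and its boundary condition are due to Deschamps, Hingant and Yvinec [1]. Part (i) contains their Theorems 1 and 2. Part (ii) contains their main result, Theorem 3, which treats intervals on which $u>\rho$. Their proof has four main components:

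- two superlinear moment bounds of de la Vallée-Poussin type;
- tightness arguments in path space and in $\mathcal Y$;
- Kurtz's averaging method [6], applied to a generator on $\ell_1^+$;
- a classification of the stationary probability measures of the limiting generator.

I know of no other proof of the stochastic theorem. The same authors later treated the deterministic equations by a Laplace-transform estimate on the small clusters [2]. That proof assumes $u_{\rm in}>\rho$ and an additional bound on the initial small clusters, and it applies until $u$ reaches $\rho$. It also covers faster de-nucleation scalings, which are not considered here.

### What is new

The contribution is the proof, which uses none of the four components above and no Laplace-transform estimate. It rests on three observations.

1. **First moments determine $\Gamma$ on $I$.** The net flux from size $n$ to size $n+1$ is controlled by the number of clusters. This forces $n^rP_n$ to be nondecreasing, where $P_n$ is an integral of $q_n$ against $\Gamma$. Since $\sum P_n<\infty$, every $P_n$ vanishes.
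2. **An explicit Lipschitz weight controls large sizes.** The weight $(1+x)^2/(1+x+R)$ replaces the superlinear moments.
3. **One martingale estimate covers all these test functions.** After it, one can argue on individual trajectories.

The statement also improves slightly. It includes the critical value $u=\rho>0$, and it drops the assumption in [1] that the initial measures lie almost surely in one compact set. As in [1], uniqueness of the limit is not asserted.

Several ingredients are classical. The zero-flux recursion and its summability condition appear in [7] and, for individual stationary states, in [1, Appendix B]. Quasi-steady fluxes are also the theme of [2]. Tail sums are a standard tool for Becker–Döring equations [4, 8]. Treating a Markov chain as a deterministic equation with a small error is the fluid-limit method [9]; see [10] for limits without uniqueness.

No result from these papers is used below. We need only elementary facts about finite Markov chains and weak convergence, the inequalities of Doob and Gronwall, and the theorems of Arzelà–Ascoli and Prokhorov.

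## 2. Removing the noise

For small $\varepsilon$ we may assume $\alpha^\varepsilon,\beta^\varepsilon\le K$. Put
$$
N_t^\varepsilon=u^\varepsilon(t)+\langle\mu_t^\varepsilon,1+x\rangle,\qquad L=1+u_{\rm in}+\langle\mu_{\rm in},1+x\rangle,\qquad\lambda=KL^2 .
$$
The event $\{N_0^\varepsilon>L\}$ has probability tending to zero. On it, replace the initial state by the empty state. This does not affect limits in law. Each chain now has a finite state space, and $u^\varepsilon\le L$ at all times.

### The number of clusters

By conservation of mass, $N^\varepsilon$ increases only at nucleations, and then by $\varepsilon$. Nucleations occur at rate at most $\lambda/\varepsilon$, so they can be obtained by thinning a Poisson process. Thus
$$
N_t^\varepsilon\le L+\varepsilon\,\Pi(\lambda t/\varepsilon),
$$
where $\Pi$ is a Poisson process of rate one. The strong law gives $\sup_s(\Pi(s)-2s)<\infty$ almost surely. With $\Lambda=L+1+2\lambda$, it follows that
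$$
\mathbb EN_t^\varepsilon\le L+\lambda t,\qquad \mathbb P\big(N_t^\varepsilon\le\Lambda(1+t)\text{ for all }t\ge0\big)\to1. \tag{3}
$$

### The martingale estimate

Write $\nabla_i\varphi=\varphi((i+1)\varepsilon)-\varphi(i\varepsilon)$, and define the fluxes
$$
J_1=\alpha^\varepsilon u^\varepsilon(u^\varepsilon-\varepsilon^2)-\beta^\varepsilon p_2^\varepsilon,\qquad
J_i=a^\varepsilon(i\varepsilon)u^\varepsilon p_i^\varepsilon-b^\varepsilon((i+1)\varepsilon)p_{i+1}^\varepsilon\quad(i\ge2).
$$
For any function $\varphi$, define $M^\varepsilon(\varphi)$ on each trajectory by
$$
\begin{gathered}
\langle\mu_t^\varepsilon,\varphi\rangle=\langle\mu_0^\varepsilon,\varphi\rangle+\int_0^tV_s^\varepsilon(\varphi)\,ds+M_t^\varepsilon(\varphi),\\
V^\varepsilon(\varphi)=\varphi(2\varepsilon)J_1+\frac1\varepsilon\sum_{i\ge2}(\nabla_i\varphi)J_i .
\end{gathered}\tag{4}
$$
By Dynkin's formula, $M^\varepsilon(\varphi)$ is a martingale. Its predictable quadratic variation is the time integral of the sum, over all reactions, of the rate times the squared jump.

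The first two reactions change $\langle\mu^\varepsilon,\varphi\rangle$ by $\pm\varepsilon\varphi(2\varepsilon)$, at total rate at most $(\lambda+KN^\varepsilon)/\varepsilon$. The others change it by $\pm\varepsilon\nabla_i\varphi$, at total rate at most $K(L+1)N^\varepsilon/\varepsilon^2$. Doob's inequality and (3) give
$$
\mathbb E\sup_{t\le T}|M_t^\varepsilon(\varphi)|^2\le\kappa_T\Big(\varepsilon\,\varphi(2\varepsilon)^2+\sup_{i\ge2}|\nabla_i\varphi|^2\Big), \tag{5}
$$
with $\kappa_T$ independent of $\varepsilon$ and $\varphi$.

### The test functions

We use three countable families:

- $f_0=1+x$, and a sequence $(f_k)_{k\ge1}$ in $C_c^1(\mathbb R_+)$ that is dense for the norm $\|f\|_\infty+\|f'\|_\infty$;
- $w_R(x)=(1+x)^2/(1+x+R)$ for $R=1,2,\dots$, which satisfy $0\le w_R'\le1$;
- under (B), $\psi_n^\varepsilon=\varepsilon^{1-r}\mathbf 1_{(n\varepsilon,\infty)}$ for $n\ge2$.

For each of them the right side of (5) tends to zero. Indeed, $f_k$ and $w_R$ are Lipschitz, and $0\le\psi_n^\varepsilon\le\varepsilon^{1-r}$.

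The first family also gives a metric for the topology of $\mathcal X$:
$$
d(\nu,\nu')=\sum_{k\ge0}2^{-k}\big(1\wedge|\langle\nu-\nu',f_k\rangle|\big).
$$
To see this, note that $d(\nu_n,\nu)\to0$ is equivalent to vague convergence $(1+x)\nu_n\to(1+x)\nu$ together with convergence of the total masses. This is weak convergence.

### Good trajectories

Consider the following countably many *errors*:
$$
|u^\varepsilon(0)-u_{\rm in}|,\qquad d(\mu_0^\varepsilon,\mu_{\rm in}),\qquad \sup_{t\le T}|M_t^\varepsilon(\varphi)|,
$$
where $T\in\mathbb N$ and $\varphi$ runs through the three families. Enumerate them as $\xi_1^\varepsilon,\xi_2^\varepsilon,\dots$, and put $\xi^\varepsilon=\sum_j2^{-j}(1\wedge\xi_j^\varepsilon)$. Each error tends to zero in probability, so $\eta_\varepsilon:=\varepsilon+(\mathbb E\xi^\varepsilon)^{1/2}\to0$.

Call a trajectory of the $\varepsilon$-chain **good** if
$$
\xi^\varepsilon\le\eta_\varepsilon\qquad\text{and}\qquad N_t^\varepsilon\le\Lambda(1+t)\ \text{ for all }t .
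$$
By Markov's inequality and (3), the probability of being good tends to one. Along any sequence of good trajectories with $\varepsilon\to0$, every error tends to zero.

The occupation measure of a good trajectory is carried by
$$
E=\{(s,q):\ \|q\|_1\le\Lambda(1+s)\}.
$$
On bounded subsets of $\ell_1^+$ the vague topology is that of coordinatewise convergence. Hence each $E\cap\{s\le t\}$ is compact and metrizable, and each $q_i$ is bounded and continuous on it.

Let $\mathcal Y_0$ be the set of measures on $E$ with Lebesgue time marginal, with convergence tested against $C_c(E)$. These measures are uniformly bounded on compact sets and the marginal condition is closed, so $\mathcal Y_0$ is compact and metrizable. They give no mass to any slice $\{s=t\}$, so convergence in $\mathcal Y_0$ implies weak convergence on every $E\cap\{s\le t\}$. In particular, it implies convergence in $\mathcal Y$.

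## 3. The deterministic argument

**Proposition.** *Every sequence of good trajectories with $\varepsilon\to0$ has a subsequence along which $\mu^\varepsilon\to\mu$ locally uniformly in time and $\Gamma^\varepsilon\to\Gamma$ in $\mathcal Y_0$, where $(\mu,\Gamma)$ satisfies* (i) *and* (ii).

### Step 1. No mass escapes to infinity

The function $w_R$ and its denominator are both increasing. Therefore
$$
0\le w_R(x+\varepsilon)-w_R(x)\le\Big[\Big(1+\frac{\varepsilon}{1+x}\Big)^2-1\Big]w_R(x)\le\frac{3\varepsilon\,w_R(x)}{1+x}.
$$
Also $w_R(2\varepsilon)\le9/R$. Dropping the fragmentation terms in (4), we get
$$
V_s^\varepsilon(w_R)\le9\lambda/R+3KL\,\langle\mu_s^\varepsilon,w_R\rangle .
$$
Since the errors tend to zero, Gronwall's inequality gives
$$
\limsup_{\varepsilon\to0}\,\langle\mu_t^\varepsilon,w_R\rangle\le e^{3KLt}\big(\langle\mu_{\rm in},w_R\rangle+9\lambda t/R\big).
$$
The right side tends to zero as $R\to\infty$, by dominated convergence. Moreover $1+x\le2w_R(x)$ for $x\ge R$. So, for each $t$, the sequence $(1+x)\mu_t^\varepsilon$ is tight, and its masses are at most $\Lambda(1+t)$. By Prokhorov's theorem, $(\mu_t^\varepsilon)$ is relatively compact in $\mathcal X$.

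### Step 2. Extraction of a limit

Each $f_k$ is Lipschitz and $\sum_{i\ge1}|J_i|\le\lambda+K(L+2)N^\varepsilon$. Hence $V_s^\varepsilon(f_k)$ is bounded on bounded time intervals, uniformly in $\varepsilon$. Apply Arzelà–Ascoli to the time integrals in (4). Along a diagonal subsequence, every $\langle\mu_t^\varepsilon,f_k\rangle$ converges locally uniformly in $t$ to a continuous function $g_k(t)$.

For each $t$, Step 1 provides a cluster point $\mu_t\in\mathcal X$ of this subsequence. Necessarily $\langle\mu_t,f_k\rangle=g_k(t)$ for all $k$. By the definition of $d$, the path $\mu$ is continuous and $\mu^\varepsilon\to\mu$ locally uniformly.

Conservation of mass then gives $u^\varepsilon\to u$ locally uniformly, so $u\ge0$. Since $\mathcal Y_0$ is compact, we may also assume $\Gamma^\varepsilon\to\Gamma$.

### Step 3. The limit equation

Let $\varphi=f_k$ with $k\ge1$. Shifting the index in the fragmentation terms of (4) gives
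$$
V^\varepsilon(\varphi)=\varphi(2\varepsilon)J_1+\sum_{i\ge2}p_i^\varepsilon\Big[u^\varepsilon a^\varepsilon(i\varepsilon)\frac{\nabla_i\varphi}{\varepsilon}-b^\varepsilon(i\varepsilon)\frac{\nabla_{i-1}\varphi}{\varepsilon}\Big]+p_2^\varepsilon\,b^\varepsilon(2\varepsilon)\frac{\nabla_1\varphi}{\varepsilon}.
$$
The derivative $\varphi'$ is uniformly continuous and has compact support. By (A) and the bound on $N^\varepsilon$, uniformly on bounded time intervals,
$$
V_s^\varepsilon(\varphi)=\langle\mu_s^\varepsilon,(a\,u(s)-b)\varphi'\rangle+\alpha u(s)^2\varphi(0)+\big(b(0)\varphi'(0)-\beta\varphi(0)\big)p_2^\varepsilon(s)+o(1).
$$
We also have
$$
\int_0^tp_2^\varepsilon(s)\,ds=\int_{\{s\le t\}}q_2\,d\Gamma^\varepsilon\longrightarrow\int_{\{s\le t\}}q_2\,d\Gamma .
$$
Passing to the limit in (4) proves (1) for $\varphi=f_k$ and all $t$.

Now let $\varphi\in C_b^1(\mathbb R_+)$. By cutting off at infinity and using density, $(\varphi,\varphi')$ is a bounded pointwise limit of pairs $(f_k,f_k')$ with $k\ge1$. Since $a,b\le K(1+x)$, dominated convergence extends (1) to $\varphi$. This proves (i).

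### Step 4. The boundary condition

Assume (B). If $\rho=\infty$, then $I$ is empty. Otherwise $r=r_a\le r_b$, and for each fixed $n\ge2$,
$$
\varepsilon^{-r}a^\varepsilon(n\varepsilon)\to\bar a\,n^r,\qquad \varepsilon^{-r}b^\varepsilon((n+1)\varepsilon)\to\rho\,\bar a\,(n+1)^r. \tag{6}
$$

Take $\varphi=\psi_n^\varepsilon$ in (4). It vanishes at $2\varepsilon$, and its only nonzero increment is $\nabla_n\psi_n^\varepsilon=\varepsilon^{1-r}$. Thus $V^\varepsilon(\psi_n^\varepsilon)=\varepsilon^{-r}J_n$, and
$$
\Big|\int_0^t\varepsilon^{-r}J_n\,ds\Big|\le\varepsilon^{1-r}\Lambda(1+t)+|M_t^\varepsilon(\psi_n^\varepsilon)|\longrightarrow0 .
$$
By (6) and Step 2, this says that
$$
n^r\int_{\{s\le t\}}u(s)\,q_n\,d\Gamma=\rho\,(n+1)^r\int_{\{s\le t\}}q_{n+1}\,d\Gamma\qquad\text{for all }t. \tag{7}
$$
Both sides are distribution functions of locally finite measures in time. So (7) remains true with $[0,t]$ replaced by any bounded Borel set.

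Fix $T>0$ and $c>0$ with $c\ge\rho$. Put
$$
W=\{s\le T:\ u(s)\ge c\},\qquad P_n=\int_{\{s\in W\}}q_n\,d\Gamma .
$$
Applying (7) on $W$ gives
$$
c\,n^rP_n\le\rho\,(n+1)^rP_{n+1}\le c\,(n+1)^rP_{n+1}.
$$
Hence $n^rP_n$ is nondecreasing. Since $\Gamma$ is carried by $E$,
$$
n^rP_n\sum_{k\ge n}k^{-r}\le\sum_{k\ge n}P_k\le T\Lambda(1+T).
$$
The series on the left diverges, so $P_n=0$ for every $n\ge2$.

The coordinates $q_n$ are nonnegative, so $q=\mathbf 0$ for $\Gamma$-almost every $(s,q)$ with $s\in W$. The set $I$ is a countable union of such sets $W$: take $T\in\mathbb N$, with $c=\rho$ if $\rho>0$ and $c=1,\frac12,\frac13,\dots$ if $\rho=0$. The time marginal of $\Gamma$ is Lebesgue measure, so $\Gamma=ds\otimes\delta_{\mathbf 0}$ on $I\times\ell_1^+$.

Subtracting (1) at time $t_0$ from (1) at time $t$ gives (2). This proves the Proposition. ∎

## 4. Convergence in law

Fix a metric on $D(\mathbb R_+,\mathcal X)\times\mathcal Y_0$ that induces its topology. Let $G_\varepsilon$ be the set of pairs $(\mu^\varepsilon,\Gamma^\varepsilon)$ arising from good trajectories. Let $S$ be the set of all limits of sequences $z_j\in G_{\varepsilon_j}$ with $\varepsilon_j\to0$.

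Locally uniform convergence implies Skorokhod convergence. By the Proposition, every sequence $z_j\in G_{\varepsilon_j}$ with $\varepsilon_j\to0$ therefore has a subsequence converging to a point of $S$, and every point of $S$ satisfies (i) and (ii). In particular $S$ is nonempty, and
$$
\sup_{z\in G_\varepsilon}\operatorname{dist}(z,S)\to0 . \tag{8}
$$

The set $S$ is compact. Indeed, given $y_j\in S$, choose $z_j\in G_{\varepsilon_j}$ within distance $1/j$ of $y_j$, with $\varepsilon_j<1/j$. A subsequence of $(z_j)$ converges to a point of $S$, and so does the corresponding subsequence of $(y_j)$.

Let $Z^\varepsilon$ be the pair $(\mu^\varepsilon,\Gamma^\varepsilon)$ conditioned on the trajectory being good. This event has probability tending to one, so the conditioning does not affect limits in law. Fix a dense sequence in $S$, and let $Y^\varepsilon$ be its first term within distance $\operatorname{dist}(Z^\varepsilon,S)+\varepsilon$ of $Z^\varepsilon$.

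The random variables $Y^\varepsilon$ take values in the compact metric space $S$. Every sequence $\varepsilon\to0$ thus has a subsequence along which they converge in law to an $S$-valued pair $(\mu,\Gamma)$. By (8), $Z^\varepsilon$ converges in law to the same pair. Since the inclusion $\mathcal Y_0\subset\mathcal Y$ is continuous, the Theorem follows. ∎
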